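\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LO}{\mathcal{LO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of the Rivas--Tessera theorem on left-orderings of virtually solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a virtually solvable group with an isolated left-ordering has only finitely many left-orderings. For a countable virtually solvable group, the space of left-orderings is therefore finite or a Cantor set. The main tool is the reflection given by inversion in an Abelian normal subgroup.
\end{abstract}

\section{Introduction}

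The left-orderings of a group $G$ form a compact, totally disconnected space $\LO(G)$ \cite{sikora}, which is never countably infinite \cite{linnell}. The groups for which it is finite and non-empty were determined by Tararin \cite[Theorem 5.2.1]{KM}. It may also be infinite and still have isolated points, as happens for braid groups \cite{DD}. Rivas and Tessera showed that this last phenomenon does not occur for virtually solvable groups.

\begin{thm}[\cite{RT}]\label{main}
If $G$ is a countable virtually solvable group, then $\LO(G)$ is finite or homeomorphic to the Cantor set.
\end{thm}

Their proof, which is also the one followed in \cite[\S3.3]{DNR}, is the only one we know. It rests on Tararin's classification, on the theory of crossings and of the Conradian soul \cite{navas,NR}, and on Plante's theorems on quasi-invariant measures \cite{plante}. It then treats separately the actions on the line that are semi-conjugate to affine ones and those that are not. The latter require a long study of nested intervals.

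The proof given here uses none of these results and does not distinguish the two kinds of actions. Apart from elementary algebra, it quotes two textbook facts.
\begin{itemize}
\item A virtually solvable group is \emph{amenable}: there is a linear functional $m$ on its bounded real functions that is invariant under left translations and satisfies $\inf F\le m(F)\le\sup F$ (von Neumann).
\item A non-empty, compact, metrizable, totally disconnected space without isolated points is a Cantor set (Brouwer).
\end{itemize}

\subsection*{Remarks about the proof}

Take an isolated ordering of $G$, with largest proper convex subgroup $C$. By induction, $C$ has finitely many orderings, all conjugate up to reversal. Amenability leaves two possibilities for the action on the ordered set $G/C$. If it is an action by translations, we conclude by a direct computation. Otherwise it is proximal, and we look for a point near the base point that induces the given ordering on $C$. Any nearby point induces, up to conjugacy, either this ordering or its reverse, and the difficulty is that it might always be the reverse. But on the orbit of an Abelian normal subgroup, the map $a\mapsto a^{-1}$ is a reflection commuting with $C$. If a point of this orbit has the wrong sign, its mirror image has the right one.

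This use of the reflection is the new ingredient. The other ideas have precedents. Approximating an ordering by moving the base point is the method of \cite{navas,RT}. Correcting the new point by an element of $C$ comes from \cite{RT}, as does the descending chain argument in Step 1 of Proposition \ref{reflection}. The induction along convex subgroups resembles Matsumoto's proof of Tararin's theorem \cite{matsumoto}. Proposition \ref{alternative} is a form of the alternative of Margulis and Malyutin \cite{margulis,malyutin}, obtained here by the classical averaging of a quasimorphism.

\subsection*{Organization of the paper}

The material of \S\ref{prelim} is known, and we prove it in full so that the paper can be read on its own. In \S\ref{examples} we illustrate the reflection on two examples, which are not needed later. Theorem \ref{main} is proved in \S\ref{proof}.

\section{Preliminaries}\label{prelim}

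\subsection{The topology on $\LO(G)$}

A \emph{cone} of $G$ is a subsemigroup $P$ with $G=P\sqcup\{1\}\sqcup P^{-1}$. We identify it with the left-ordering given by $g\prec h\Leftrightarrow g^{-1}h\in P$. Thus $\LO(G)$ is a closed subset of $\{0,1\}^G$. A cone $P$ is isolated exactly when some finite set $S\subset P$ lies in no other cone. We then say that $S$ \emph{isolates} $P$.

An \emph{ordered $G$-set} is a totally ordered set with an order-preserving action of $G$, not necessarily faithful. If $y$ is a point of such a set and $R$ is a cone of its stabilizer $G_y$, then
\begin{equation}\label{lex}
\{g\in G: gy>y\}\cup R
\end{equation}
is a cone of $G$ for which $G_y$ is convex. Conversely, if $C$ is a convex subgroup for a cone of $G$, then $G/C$ inherits the structure of an ordered $G$-set. The convex subgroups for a given cone form a chain. Note also that, for a left-invariant equivalence relation on $G$ with convex classes, the class of $1$ is a convex subgroup.

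The following lemma is standard; for (b) and (c), compare \cite[\S5]{matsumoto}.

\begin{lem}\label{basic}
Suppose that $S$ isolates the cone $P$ of $G$.
\begin{enumerate}
\item[(a)] If $y$ is a point of an ordered $G$-set and $sy\ge y$ for all $s\in S$, then $gy\ge y$ for all $g\in P$.
\item[(b)] If $C$ is a convex subgroup, then $S\cap C$ isolates $P\cap C$ in $\LO(C)$.
\item[(c)] There are only finitely many convex subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cone \eqref{lex} with $R=P\cap G_y$ contains $S$, so it equals $P$.

(b) If a cone $R$ of $C$ contains $S\cap C$, then the cone $(P\setminus C)\cup R$ of $G$ contains $S$, so it equals $P$.

(c) Let $D\subsetneq C$ be convex subgroups. Then $(P^{-1}\cap(C\setminus D))\cup(P\cap D)$ is a cone of $C$ other than $P\cap C$, and it contains $S\cap D$. By (b), $S\cap D\ne S\cap C$. So a convex subgroup is determined by its intersection with $S$.
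\end{proof}

\subsection{Tararin groups}

A group is \emph{rational} if it is isomorphic to a non-zero subgroup of $\Q$. Such a group has exactly two cones, both Archimedean, and its automorphisms are multiplications by rational numbers. The next definition lists the properties that our induction carries.

\begin{defi}
A left-orderable group $G$ is \emph{of Tararin type} if:
\begin{enumerate}
\item[(T1)] $\LO(G)$ is finite;
\item[(T2)] for any two cones $P$ and $Q$, the cone $Q$ is conjugate to $P$ or to $P^{-1}$;
\item[(T3)] $G$ is trivial, or it has a normal subgroup with rational quotient that is convex for every cone.
\end{enumerate}
\end{defi}

Rational groups are of Tararin type. The subgroup in (T3) is the largest proper convex subgroup for every cone, so it is characteristic.

Suppose now that $C$ is a non-trivial normal subgroup of $G$, of Tararin type, and let $D\subset C$ be given by (T3). Then $D$ is normal in $G$, and $G$ acts by conjugation on $C/D$ through a character $\chi\colon G\to\Q^\times$, which is trivial on $C$. The next lemma is essentially the easy half of Tararin's theorem.

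\begin{lem}\label{negative}
In this situation, suppose that $G$ is left-orderable, that $G/C$ is rational, and that $\chi(t)<0$ for some $t\in G$. Then $G$ is of Tararin type.
\end{lem}

\begin{proof}
Fix any left-ordering of $G$. The relation ``$g$ lies between two points of $Ch$'' is an equivalence relation with convex classes, and it is left-invariant because $C$ is normal. Hence the convex hull $H$ of $C$ is a subgroup.

Choose $b\in C\setminus D$ with $b\succ1$. Since $D$ is convex in $C$ and $C/D$ is Archimedean, the powers of $b$ are unbounded in $H$ in both directions. If $t$ were in $H$, we would have $b^k\preceq t\prec b^{k+1}$ for some $k$. Then $t\prec bt$, that is, $t^{-1}bt\succ 1$, contradicting $\chi(t)<0$. So $t\notin H$. As $t$ lies between $1$ and each of its positive powers, none of these powers is in $H$. Since $G/C$ is rational, this forces $H=C$, and (T3) follows.

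A cone of $G$ is thus determined by the cones it induces on $C$ and on $G/C$, which gives (T1). For (T2), replace $Q$ by $Q^{-1}$ if necessary so that it agrees with $P$ on $G/C$. Conjugation does not affect this. After conjugating by $t$ if necessary, $Q$ also agrees with $P$ on $C/D$. Some $c\in C$ conjugates $Q\cap C$ to $P\cap C$ or to its inverse, and the second option is excluded because $\chi(c)=1$. Hence $cQc^{-1}=P$.
\end{proof}

\subsection{Affine perturbations}

The following lemma is in substance a special case of \cite[Proposition 4.1]{navas}.

\begin{lem}\label{translations}
Let $P$ be an isolated cone of $G$, and let $\tau\colon G\to\R$ be a non-zero homomorphism with $\tau\ge0$ on $P$. If $C=\ker\tau$ is of Tararin type, then so is $G$.
\end{lem}

\begin{proof}
Let $S$ isolate $P$. Note that $\tau(g)>0$ if and only if $g\in P\setminus C$.

We first show that $G/C$ is rational. If not, $\tau(G)$ contains $u,v>0$ with $u/v\notin\Q$. Let $\lambda\colon\R\to\R$ be $\Q$-linear with $\lambda(u)=0$ and $\lambda(v)=1$, and let $g\in G$ act on $\R$ as the translation by $\tau(g)+\varepsilon\lambda(\tau(g))$. Fix $\varepsilon>0$ so small that no element of $S$ moves $0$ to the left. Choose positive integers $p,q$ with $qv<pu<q(v+\varepsilon)$. An element $g$ with $\tau(g)=pu-qv$ lies in $P$ and moves $0$ to the left, contradicting Lemma \ref{basic}(a).

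If $C$ is trivial, we are done. Otherwise take $D$ and $\chi$ as above. By Lemma \ref{negative}, it suffices to derive a contradiction from the assumption that $\chi>0$. Let $\pi\colon C\to\Q$ be a homomorphism with kernel $D$ that is non-negative on $P\cap C$. We claim that there are functions $\varphi,\beta\colon G\to\R$, both satisfying the identity $f(gh)=f(g)+\chi(g)f(h)$, such that $\varphi$ has everywhere the sign of $\tau$ and $\beta$ extends $\pi$.
\begin{itemize}
\item If $\chi=1$, then $G/D$ is a central extension of a locally cyclic group, hence Abelian. As $\Q$ is divisible, $\pi$ extends to a homomorphism $\beta\colon G\to\Q$. Take $\varphi=\tau$.
\item If $\chi(t)\neq1$ for some $t$, take $\beta(g)=\pi(gtg^{-1}t^{-1})/(1-\chi(t))$. Since $G/C$ is rational, $\log\chi$ is a non-zero multiple of $\tau$, so one of the functions $\pm(\chi-1)$ serves as $\varphi$.
\end{itemize}
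Now let $G$ act on $\R$ by $g\cdot x=\chi(g)x+\varphi(g)+\varepsilon\beta(g)$. Again, fix $\varepsilon>0$ so small that no element of $S$ moves $0$ to the left. Choose $g\in P\setminus C$, and $b\in C$ with $\pi(b)<0$. Then $b^ng\in P$ for all $n$, whereas $(b^ng)\cdot0=g\cdot0+n\varepsilon\pi(b)$ is negative for large $n$. This contradicts Lemma \ref{basic}(a).
\end{proof}

\section{Two examples: $SOL$ and $\Z\wr\Z$}\label{examples}

Both groups have the form $A\rtimes\langle t\rangle$, where $A$ is a densely ordered Abelian group and $t$ is an automorphism with $ta>a$ for all $a>0$. For $SOL$, embed $A=\Z^2$ in $\R$ so that $t$ acts as multiplication by its larger eigenvalue. For $\Z\wr\Z$, order $A=\Z[t^{\pm1}]$ by the sign of the leading coefficient. The action on $A$ is affine in the first case. In the second it is a model for Plante's non-affine action \cite[\S5]{plante}.

Let $P$ be the cone \eqref{lex} at $0\in A$ for which $t\in P$, and let $S\subset P$ be finite. For small $y>0$, no element of $S$ moves $y$ to the left. However, if $0<b<y-t^{-1}y$, then the map $x\mapsto t^{-1}x+b$ lies in $P$ and does move $y$ to the left. So $P$ is not isolated. If instead $t^{-1}\in P$, the same reasoning applies to the mirror image $-y$, with $t$ and $t^{-1}$ exchanged. The difference between the two actions plays no role.

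\section{Proof of Theorem \ref{main}}\label{proof}

In the next two propositions, $P$ is a cone of $G$ and $C$ is a maximal proper convex subgroup. We write $X$ for the ordered $G$-set $G/C$, and $o$ for its base point. The action is \emph{proximal} if, for all $u<v$ and $x<y$ in $X$, there is $g\in G$ with $x<gu<gv<y$.

\begin{prop}\label{alternative}
If $G$ is amenable and its action on $X$ is not proximal, then $C$ is the kernel of a homomorphism $\tau\colon G\to\R$ with $\tau\ge0$ on $P$.
\end{prop}

\begin{proof}
Choose $u<v$ and $x_0<y_0$ for which proximality fails. By transitivity we may assume that $u=o$ and $v=ko$, with $k\in G$. For $x\le y$, let $n(x,y)$ be the supremum of the sizes of families of pairwise disjoint $G$-translates of $[u,v)$ contained in $[x,y)$. This function is $G$-invariant. For $x\le y\le z$ we have
\begin{equation}\label{count}
n(x,y)+n(y,z)\le n(x,z)\le n(x,y)+n(y,z)+1,
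\end{equation}
since at most one member of a disjoint family contains $y$. Moreover $n(x_0,y_0)\le2$, because the middle one of three translates would contradict the choice of $x_0$ and $y_0$. So finiteness of $n$ defines an invariant equivalence relation on $X$, with convex classes, which is not equality. Pulling it back to $G$, the class of $1$ is a convex subgroup strictly containing $C$, hence all of $G$. Thus $n$ is finite everywhere.

Put $n(y,x)=-n(x,y)$ for $x<y$, and $\ell(g)=n(o,go)$. By \eqref{count} and invariance, $|\ell(gh)-\ell(g)-\ell(h)|\le1$ for all $g,h\in G$. Using a left-invariant mean $m$, define
\[
\tau(g)=m\bigl(h\mapsto\ell(gh)-\ell(h)\bigr).
\]
Then $\tau$ is a homomorphism and $|\tau-\ell|\le1$, so $\tau(g)=\lim_{j\to\infty}\ell(g^j)/j$. In particular $\tau\ge0$ on $P$ and $\tau=0$ on $C$. Also $\tau(k)\ge1$, since $\ell(k^j)\ge j$. Hence $\ker\tau$ is a proper convex subgroup containing $C$, and it equals $C$.
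\end{proof}

\begin{prop}\label{reflection}
If $G$ is virtually solvable, $C$ is of Tararin type and the action on $X$ is proximal, then $P$ is not isolated.
\end{prop}

\begin{proof}
Since $G$ has infinite orbits in $X$, a solvable normal subgroup of finite index acts non-trivially. Let $A$ be the last term of its derived series that acts non-trivially. Then $A$ is normal in $G$, and its elements commute as maps of $X$. Put $Y=Ao$.

\medskip
\noindent\textbf{Step 1.} \emph{Every interval $(o,y)$ with $y>o$, and every interval $(y,o)$ with $y<o$, meets $Y$.}

By symmetry we treat only the first case. Suppose that $(o,y)$ misses $Y$. If $a\in A$ and both $z$ and $az$ lie in $(o,y)$, then $ao<az<y$ and $a^{-1}o<z<y$. So neither $a$ nor $a^{-1}$ moves $o$ to the right, and $ao=o$.

Choose $a_0\in A$ and $u\in X$ with $u<a_0u$, and use proximality to send both points into $(o,y)$. This gives $z\in X$ and a conjugate $a\in A$ of $a_0$ with $o<z<az<y$. By the previous paragraph, $A_z\subset A_o$ and $a\in A_o\setminus A_z$. Write $z=go$. Conjugating by the powers of $g$, we obtain
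\[
C\supset A_o\supsetneq A_{go}\supsetneq A_{g^2o}\supsetneq\cdots.
\]
For $j\ge0$ we have $A_{g^jo}=A\cap C_{g^jo}$, so the stabilizers $C_{g^jo}$ are pairwise distinct. By \eqref{lex}, each of them is convex for some cone of $C$. But $C$ has finitely many cones by (T1), and each of these, being isolated, has finitely many convex subgroups by Lemma \ref{basic}(c). This is a contradiction.

\medskip
\noindent\textbf{Step 2.} \emph{The formula $\rho(ao)=a^{-1}o$ defines an order-reversing involution of $Y$ that fixes $o$ and commutes with $C$.}

For $a,b\in A$, the element $a^{-1}b^{-1}$ sends the pair $(ao,bo)$ to $(b^{-1}o,a^{-1}o)$. So $\rho$ is well defined and reverses the order. For $c\in C$ we have $cao=(cac^{-1})o\in Y$, and $\rho(cao)=ca^{-1}c^{-1}o=c\rho(ao)$.

\medskip
\noindent\textbf{Step 3.} \emph{For every finite set $S\subset P$, there is $w\ne o$ in $X$ with $sw\ge w$ for all $s\in S$.}

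By (T1) and (T2), there is a finite set $F\subset C$ such that every cone of $C$ is conjugated to $P\cap C$ or to its inverse by an element of $F$. Let
\[
V=\{y\in Y:\ s^{-1}o<fy<so\ \text{ for all } s\in S\setminus C \text{ and } f\in F\}.
\]
This is the intersection of $Y$ with finitely many open intervals around $o$. By Step 1, it is a convex subset of $Y$ with points on both sides of $o$. By Step 2, so is $\rho(V)$. Hence there is $y\ne o$ such that $y$ and $\rho(y)$ both lie in $V$.

By \eqref{lex}, there is a cone $R$ of $C$ with $ry\ge y$ for all $r\in R$. By Step 2, we also have $r^{-1}\rho(y)\ge\rho(y)$ for all $r\in R$. Choose $f\in F$ such that $P\cap C$ is $fRf^{-1}$ or $fR^{-1}f^{-1}$. Put $w=fy$ in the first case and $w=f\rho(y)$ in the second. In both cases $w\ne o$, and $sw\ge w$ for all $s\in P\cap C$.

For $s\in S\setminus C$ we have $s^{-1}o<w<so$. If $w>o$, this gives $sw>so>w$. If $w<o$, it gives $sw>o>w$. Step 3 is proved.

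\medskip
Finally, suppose that $S$ isolates $P$, and take $w$ as in Step 3. By proximality, some $g\in G$ sends both $o$ and $w$ strictly between $o$ and $w$, so it moves these two points in opposite directions. One of $g^{\pm1}$ therefore moves $o$ to the right and $w$ to the left. This element lies in $P$, contradicting Lemma \ref{basic}(a).
\end{proof}

\begin{thm}\label{final}
A virtually solvable group $G$, countable or not, that has an isolated cone $P$ is of Tararin type.
\end{thm}

\begin{proof}
We use induction on the number of convex subgroups, which is finite by Lemma \ref{basic}(c). The trivial group is of Tararin type. If $G$ is non-trivial, let $C$ be its largest proper convex subgroup. The cone $P\cap C$ is isolated by Lemma \ref{basic}(b), and it has fewer convex subgroups than $P$. So $C$ is of Tararin type. By Proposition \ref{reflection}, the action on $G/C$ is not proximal. By Proposition \ref{alternative}, $C$ is the kernel of a homomorphism $G\to\R$ that is non-negative on $P$. By Lemma \ref{translations}, $G$ is of Tararin type.
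\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\LO(G)$ is infinite, it has no isolated point by Theorem \ref{final} and (T1). It is compact and totally disconnected, and it is metrizable because $G$ is countable. Hence it is a Cantor set.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem{DD} T. V. Dubrovina and N. I. Dubrovin, On braid groups, \emph{Sb. Math.} \textbf{192} (2001), 693--703.

\bibitem{KM} V. M. Kopytov and N. Ya. Medvedev, \emph{Right-ordered groups}, Consultants Bureau, New York, 1996.

\bibitem{linnell} P. A. Linnell, The space of left orders of a group is either finite or uncountable, \emph{Bull. Lond. Math. Soc.} \textbf{43} (2011), 200--202.

\bibitem{malyutin} A. V. Malyutin, Classification of the group actions on the real line and circle, \emph{St. Petersburg Math. J.} \textbf{19} (2008), 279--296.

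\bibitem{margulis} G. A. Margulis, Free subgroups of the homeomorphism group of the circle, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{331} (2000), 669--674.

\bibitem{matsumoto} S. Matsumoto, Dynamics of isolated left orders, \emph{J. Math. Soc. Japan} \textbf{72} (2020), 185--211.

\bibitem{navas} A. Navas, On the dynamics of (left) orderable groups, \emph{Ann. Inst. Fourier} \textbf{60} (2010), 1685--1740.

\bibitem{NR} A. Navas and C. Rivas, A new characterization of Conrad's property for group orderings, with applications (with an appendix by A. Clay), \emph{Algebr. Geom. Topol.} \textbf{9} (2009), 2079--2100.

\bibitem{plante} J. F. Plante, Solvable groups acting on the line, \emph{Trans. Amer. Math. Soc.} \textbf{278} (1983), 401--414.

\bibitem{RT} C. Rivas and R. Tessera, On the space of left-orderings of virtually solvable groups, \emph{Groups Geom. Dyn.} \textbf{10} (2016), 65--90; arXiv:1209.3251.

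\bibitem{sikora} A. S. Sikora, Topology on the spaces of orderings of groups, \emph{Bull. London Math. Soc.} \textbf{36} (2004), 519--526.

\end{thebibliography}
\end{small}

\end{document}
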